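\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathbf g}
\newcommand{\N}{\mathbf N}
\newcommand{\p}{\mathbf p}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[The Bartnik boundary map]{Index and degeneracy of the Bartnik boundary map for stationary vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Z. An proved that the map $\Pi$ sending a stationary vacuum metric to its Bartnik boundary data is Fredholm. We show that $\Pi$ has index zero, and study where it is a local diffeomorphism. In a non-flat spacetime this fails for only finitely many members of a compact expanding family of boundary spheres. In the Schwarzschild spacetime of positive mass it never fails, whatever the shape of the sphere. In the Minkowski spacetime it always fails, with kernel and cokernel of dimension three. Nevertheless, a deformation of a flat region which satisfies the dominant energy condition and is curved to first order has stationary vacuum extensions near the flat ones, unless its matter is to first order a beam of null dust.
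\end{abstract}
\maketitle

\section{Introduction}

Bartnik [B1], [B2] defined the mass of a compact initial data set $(\Omega,g,K)$ by minimizing the ADM mass over its admissible asymptotically flat extensions. An extension is attached along $\Sigma=\partial\Omega$ by matching the Bartnik boundary data
\begin{equation}
\B=(\gamma,H,k,\omega).
\end{equation}
Here $\gamma$ is the induced metric, $H$ is the mean curvature, $k=\tr_\Sigma K$, and $\omega=K(\nu,\cdot)|_{T\Sigma}$. The unit normal $\nu$ always points to infinity.

Bartnik conjectured that the minimum is attained by a stationary vacuum extension. One is thus led to the boundary map
$$\Pi:\mathbb E\to\mathbf B$$
from the moduli space of stationary vacuum exteriors to the space of data (1.1). The main theorem of An [An] states that $\mathbb E$ is a Banach manifold and $\Pi$ is Fredholm. This gives neither existence nor uniqueness of extensions, and it leaves the following question:
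\begin{equation}
\textit{At which stationary vacuum metrics is $\Pi$ a local diffeomorphism?}
\end{equation}

Fix $\frac12<q<1$. A \emph{stationary vacuum spacetime} will mean a smooth Ricci flat Lorentzian metric $\g$ on $\R\times\tilde M$, where $\tilde M=\{x\in\R^3:r=|x|>r_*\}$, with these properties: $\xi=\partial_t$ is a timelike Killing field, $\{t=0\}$ is spacelike, and $\partial^j(\g-\eta)=O(r^{-q-j})$ for all $j$. Here $\eta$ is the Minkowski metric. The Kerr spacetime outside its ergoregion is an example. We write $m$ for the ADM mass and $S_r$ for the coordinate spheres in $\{t=0\}$.

A \emph{slice} is a spacelike graph $\{t=f\}$ with $f\in C_c^\infty(\tilde M)$. A \emph{sphere} is a smoothly embedded 2-sphere $\Sigma$ in a slice which separates the two ends of the slice. Its \emph{nullity} $\nul(\Sigma)$ is the dimension of the kernel of the linearized boundary problem on its exterior, modulo diffeomorphisms (cf. \S2.1). We call $\Sigma$ \emph{nondegenerate} if $\nul(\Sigma)=0$.

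\begin{theorem}\label{t1}
Near the exterior of any sphere $\Sigma$, the moduli space $\mathbb E$ is parametrized by a smooth Banach manifold, on which $\Pi$ is a smooth Fredholm map of index zero. If $\Sigma$ is nondegenerate, then all data close to that of $\Sigma$ have a stationary vacuum extension close to the given one. It is unique up to diffeomorphism among such extensions, and it depends smoothly on the data.
\end{theorem}

A smooth family of spheres in one slice is \emph{expanding} if its velocity in the direction $\nu$ is everywhere positive.

\begin{theorem}\label{t2}
Let $\g$ be a stationary vacuum spacetime which is not flat.
\begin{enumerate}
\item For every expanding family $\Sigma_s$, $0\le s\le1$, the sum $\sum_s\nul(\Sigma_s)$ is finite. It is unchanged by smooth deformations of the slice and of the expanding family during which $\Sigma_0$ and $\Sigma_1$ stay nondegenerate.
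\item If $m\ne0$, there is an $R$ such that every sphere enclosing $S_R$, in any slice $\{t=f\}$ with $f\in C_c^\infty(\{r>R\})$, is nondegenerate.
\end{enumerate}
\end{theorem}

So if $m\neq0$, an expanding family $\Sigma_s$, $s\ge0$, which exhausts the end has only finitely many degenerate members. Such members can exist, but not around a Schwarzschild black hole.

\begin{theorem}\label{t3}
In the Schwarzschild spacetime with $m>0$, every sphere in every slice is nondegenerate. If $m<0$, then $\nul(S_r)\ge2j+1$ for $r=6|m|/(j^2+j-2)$, $j=2,3,\dots$.
\end{theorem}

The flat case is different. Let $\Omega$ be a smooth closed 3-ball in an entire spacelike graph in $\R^{1,3}$, and let $\B_0$ be its Bartnik data. Let $\mathbb H$ be the hyperboloid of future unit timelike vectors. Each $T\in\mathbb H$ is a Killing field, and it makes the exterior of $\Omega$ into a stationary vacuum extension $\g_T$ of $\B_0$. The linearized ADM energy-momentum is a linear function $\p(b)\in\R^{1,3}$ of the linearized boundary data $b$, cf. (5.1).

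Let $\B_\e$, $\e\ge0$, be a smooth curve of data starting at $\B_0$. We say that it has \emph{small extensions} if, for all small $\e>0$, $\B_\e$ has a stationary vacuum extension, and these approach the set $\{\g_T:T\in\mathbb K\}$ as $\e\to0$, for some compact $\mathbb K\subset\mathbb H$.

\begin{theorem}\label{t4}
At each $\g_T$ the kernel of $D\Pi$ has dimension three, and the range is $\{b:\p(b)\in\R T\}$. Let $\B_\e$ be as above and put $\p=\p(\dot\B_0)$.
\begin{enumerate}
\item If $\p$ is timelike, then $\B_\e$ has small extensions. For small $\e$ they are unique up to diffeomorphism, and they converge to the $\g_T$ with $\p\in\R T$.
\item If $\p$ is nonzero and not timelike, then no sequence of stationary vacuum extensions of $\B_{\e_j}$, with $\e_j\downarrow0$, converges to any $\g_T$.
\end{enumerate}
\end{theorem}

Vacuum regions have $\p=0$, so Theorem \ref{t4} does not decide them. They are covered by the next result. Call a smooth family $(\Omega,g_\e,K_\e)$, $\e\ge0$, starting at the flat data, \emph{curved to first order} if the Gauss and Codazzi equations for an embedding in $\R^{1,3}$ fail at order $\e$.

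\begin{theorem}\label{t5}
Let $(\Omega,g_\e,K_\e)$ be curved to first order and satisfy the dominant energy condition. Then its Bartnik data has small extensions if and only if $\p$ is not a nonzero null vector. In particular, every vacuum family which is curved to first order has small extensions.
\end{theorem}

The exception occurs exactly when the first order energy-momentum density is nonzero and everywhere parallel to one null vector.

For static metrics, the index theorem is due to Anderson and Khuri [AK]. An and Huang proved local well-posedness for an open dense set of members of a family of boundaries [AH1]. More recently they proved it for all Euclidean exteriors, using the second variation of the mass [AH2]. Static Schwarzschild coordinate spheres are treated in [AAEH]. For stationary metrics, the closest result is that of Ellithy [E], who proved local well-posedness at the spheres $S_r$ of the Schwarzschild spacetime with $m>0$, for any choice of normal frame. Theorem \ref{t4} contradicts the local existence and uniqueness at the round flat sphere asserted in [An, Theorem 1.2]; we explain the discrepancy in Remark \ref{rem}.

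The idea of differentiating the kernel along a family of boundaries comes from [AH1], and the count in Theorem \ref{t2} is modelled on Smale's Morse index theorem [S]. The extra boundary unknown $\phi$ in \S2 comes from [An], but we use no theorem of that paper.

All our results are local in $\mathbb E$. We do not exclude extensions far from the given metric, or highly boosted extensions of null dust, and we do not show that our extensions minimize the mass. We also do not know whether every sphere outside the Kerr ergoregion is nondegenerate.

\section{Background}

\subsection{The moduli space}
Fix $l\ge3$ and $0<\alpha<1$. Let $\Sigma$ be a sphere. After replacing $t$ by $t-f$, it lies in $\{t=0\}$. Let $M\cong\R^3\setminus B^3$ be its closed exterior and $V=\R\times M$. Tensors on $V$ are independent of $t$ unless we say otherwise. The weighted H\"older spaces $C^{l,\alpha}_{-q}$ are recalled in \S7.1. For a metric on $V$, let $\N$ be the future unit normal of $M$, let $K=\nabla\N$, and write $\xi=N\N+X$. We abbreviate $\int_M(\cdot)N\,dv$ by $\int_V$.

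Let $\mathcal S$ be the set of pairs $x=(\g,\phi)$, where $\g-\eta\in C^{l,\alpha}_{-q}$, $\xi$ is timelike, $M$ is spacelike, and $\phi\in C^{l,\alpha}(\Sigma)$. The function $\phi$ specifies the normal frame of $\Sigma$ obtained from $(\N,\nu)$ by a boost of angle $\phi$. All boundary quantities refer to this frame, which we again call $(\N,\nu)$. On $T\Sigma$ put
$$A=\nabla\nu,\quad B=\nabla\N,\quad H=\tr A,\quad k=\tr B,\quad\omega=\la\nabla\N,\nu\ra .$$
A boost by $\phi$ replaces $(H,k,\omega)$ by
$$(H\cosh\phi+k\sinh\phi,\ k\cosh\phi+H\sinh\phi,\ \omega+d\phi).$$
The data $\B(x)$ lies in the space $\mathbf B$ of quadruples with $\gamma\in C^{l,\alpha}$ and $H,k,\omega\in C^{l-1,\alpha}$.

Let $\mathcal E\subset\mathcal S$ be the zero set of the Einstein tensor $G$. Let $\mathcal D$ consist of the diffeomorphisms $(t,x)\mapsto(t+f(x),\psi(x))$ which fix $\partial V$ pointwise and satisfy $f,\psi-O\in C^{l+1,\alpha}_{1-q}$ for some $O\in SO(3)$. They pull back the metric and the frame. We set $\mathbb E=\mathcal E/\mathcal D$, and let $\Pi$ be the map induced by $\B$. As in [AH1], and unlike [An], the group contains translations and rotations at infinity, which would otherwise add to the kernel. It preserves $m$ [Ch]. A pair with small $\phi$ is equivalent to one with $\phi=0$, by a compactly supported change of $t$ depending smoothly on the pair.

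A variation of $x$ is written $u=(h,\phi)$, and a prime denotes linearization. Let $\mathfrak d$ be the Lie algebra of $\mathcal D$. A field $Y=f\xi+\vec Y\in\mathfrak d$, with $\vec Y$ tangent to $M$, generates $u_Y=(L_Y\g,\phi_Y)$, where $\phi_Y$ is a nonzero multiple of $\nu(f)$. We define
$$\mathcal K=\{u:G'(h)=0,\ \B'(u)=0\}/\{u_Y:Y\in\mathfrak d\},\qquad\nul(\Sigma)=\dim\mathcal K .$$

\subsection{The conjugate data}
On $\Sigma$ write $\xi=N\N+X^\perp\nu+X^T$ and $\kappa=-\la\nabla_\nu\xi,\N\ra$. The tangential part of the Killing equation reads
\begin{equation}\label{kill}
NB+X^\perp A+\tfrac12L_{X^T}\gamma=0 .
\end{equation}
Define
\begin{equation}
\B^*=(P,\ 2N,\ 2X^\perp,\ -2X^T)\,d\sigma,\qquad P=NA+X^\perp B-\kappa\gamma ,
\end{equation}
with the indices of $P$ raised. It pairs with elements of $\mathbf B$ by integration, and it is invariant under $\mathcal D$. For initial data let $\pi=K-(\tr K)g$, $2\mu=R_g+(\tr K)^2-|K|^2$ and $J=\dv\pi$. The following identities go back to Bartnik's Hamiltonian analysis, cf. [An2]. They are derived in \S7.2.

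\begin{lemma}
Let $x\in\mathcal E$. For any two variations $u_1,u_2$,
\begin{equation}\label{green}
\int_V\la G'(h_1),h_2\ra-\la G'(h_2),h_1\ra=\la{\B^*}'u_1,\B'u_2\ra-\la{\B^*}'u_2,\B'u_1\ra .
\end{equation}
If $\phi=0$, then for any compactly supported variation of $(g,K)$,
\begin{equation}\label{ham}
2\int_M(N\mu'+J'(X))\,dv=\la\B^*,\B'\ra .
\end{equation}
Along any smooth curve in $\mathcal E$,
\begin{equation}\label{law}
16\pi m'=-\la\B^*,\B'\ra .
\end{equation}
\end{lemma}

\subsection{Unique continuation}
From now on the background is a stationary vacuum spacetime. It is real analytic in suitable time-independent coordinates [MH]. Let $\bar h=h-\frac12(\tr h)\g$, and let $\beta h=-\dv\bar h$ be the Bianchi operator. Its formal adjoint is $\beta^*W=\frac12\overline{L_W\g}$, and
$$\beta L_Y\g=\nabla^*\nabla Y,\qquad G'(h)+\beta^*\beta h=\tfrac12\nabla^*\nabla\bar h+Rm*h .$$
Nonzero covectors annihilating $\xi$ are spacelike, so both operators are elliptic on time-independent tensors. In the next two lemmas $W$ may depend on $t$. If $L_W\g=h$, then
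\begin{equation}\label{prol}
\nabla\nabla W=Rm*W+\nabla h*\g .
\end{equation}

\begin{lemma}[cf. {[N], [AH1]}]\label{cont}
Let $U\subset\tilde M$ be open and simply connected, and let $h$ be a locally bounded weak solution of $G'(h)=0$ on $\R\times U$. Then a solution of $L_W\g=h$ on a connected open subset extends to a continuous solution on $\R\times U$.
\end{lemma}
\begin{proof}
Over a small ball $D$, solve $\nabla^*\nabla Y=\beta h$ with $Y\in W^{1,4}_0(D)$. Then $h-L_Y\g$ solves an elliptic system with analytic coefficients, so it is analytic. For analytic $h$, (\ref{prol}) is a total differential system for $(W,\nabla W)$ with analytic coefficients. Integrating it along coordinate rays extends any local solution to an analytic field on $\R\times D$, and the equation persists by analyticity. Thus solutions continue uniquely along paths, and the monodromy theorem applies.
\end{proof}

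\begin{lemma}[cf. {[BeC]}]\label{asym}
Suppose $h\in C^{l,\alpha}_{-q}$ and $h=L_W\g$ on $V$. Then $Z=[\xi,W]$ is a Killing field, which tends along $M$ to a constant spatial vector $z$. If $z\ne0$, then $\g$ is flat. If $z=0$ and $W|_\Sigma=0$, then $W\in\mathfrak d$.
\end{lemma}
\begin{proof}
We have $L_Z\g=L_\xi h=0$. Along rays in $M$, $|W|\le Cr(1+\sup|\nabla W|)$, with the supremum over the initial part of the ray. So (\ref{prol}) and Gronwall's inequality bound $\nabla W$. Then $\partial(\nabla W)=O(r^{-1-q})$, and
$$\nabla W=\Lambda+O(r^{-q}),\qquad W=\Lambda x+O(r^{1-q})$$
on $M$, with $\Lambda\in\mathfrak{so}(1,3)$. Hence $Z=\nabla_\xi W-\nabla_W\xi\to z=\Lambda\xi$.

A Killing field $Z$ which tends to zero must vanish, since integrating (\ref{prol}) from infinity gives $\sup_{r\ge R}|Z|\le CR^{-q}\sup_{r\ge R}|Z|$. So if $z=0$, then $W$ is time-independent and $\Lambda$ is a spatial rotation. Its regularity follows from (\ref{prol}).

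Applying the first paragraph to the bounded field $Z$ shows that $[\xi,Z]\to0$, so $[\xi,Z]=0$. The flow of $Z$ therefore preserves the norm of $Rm$ in the Riemannian metric determined by $\g$ and $\xi$. If $z\ne0$, an open set of orbits escapes to infinity. So $Rm$ vanishes on an open set, and then everywhere.
\end{proof}

\begin{lemma}\label{uc}
The map $u\mapsto{\B^*}'u$ is injective on $\mathcal K$.
\end{lemma}
\begin{proof}
Suppose that $G'(h)$, $\B'u$ and ${\B^*}'u$ vanish. By (\ref{green}), the extension of $h$ by zero is a weak solution on $\R\times\tilde M$. By Lemma \ref{cont}, $h=L_W\g$ with $W$ continuous and zero outside $V$. The Killing field $[\xi,W]$ vanishes on an open set, so $W\in\mathfrak d$ by Lemma \ref{asym}. Finally $u-u_W=(0,\phi)$, and $0=(X^\perp)'=-N\phi$.
\end{proof}

\section{The index of the boundary value problem}

\subsection{Ellipticity and self-adjointness}
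Put $\mathcal Lh=G'(h)+\beta^*\beta h$ and $\mathsf Bu=(\B'u,\beta h|_\Sigma)$.

\begin{proposition}\label{ind}
The operator $u\mapsto(\mathcal Lh,\mathsf Bu)$ on $C^{l,\alpha}_{-q}\times C^{l,\alpha}(\Sigma)$ is elliptic and has index zero.
\end{proposition}
\begin{proof}
Let $\mathbf n$ be the inward unit normal of $\partial V$. We may measure $\phi$ from the frame with $\nu=\mathbf n$, and assume that this is the background frame; both changes amount to invertible transformations of the domain and target. Then $X^\perp=0$ and $(X^\perp)'=-N\phi$. If $\mathbf A=\nabla\mathbf n$ is the second fundamental form of $\partial V$, then in this frame
\begin{equation}\label{can}
A=\mathbf A|_{T\Sigma},\qquad\omega=-\mathbf A(\N,\cdot),\qquad\kappa=-\mathbf A(\N,\xi).
\end{equation}
Replacing $\phi$ by its decaying harmonic extension gives a system of eleven equations with eleven boundary conditions, with the same kernel and cokernel. The unknown $\phi$ enters the principal part of $\mathsf B$ only through $d\phi$ in $\omega'$.

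\emph{The complementing condition.} Freeze coefficients, so that $V=\{x^1\ge0\}\subset\R^{1,3}$ and $\Sigma$ is a spacelike plane in $\partial V$. Let $\theta\ne0$ be a covector on $\partial V$ with $\theta(\xi)=0$. It is spacelike, so $\theta|_{T\Sigma}\ne0$. The bounded solutions with frequency $\theta$ are constant multiples of $e^{p(x)}$, where $p=i\theta-|\theta|dx^1$ is null.

The condition $\beta h=0$ leaves a space of dimension six. It is spanned by the tensors $L_Y\eta$ and the trace-free tensors on the Lorentzian plane $E=\ker\theta\cap\ker dx^1$. Choose a unit vector $e\in E\cap T\Sigma$ and a unit timelike $e_*\in E$ orthogonal to it. With $a\odot b=a\otimes b+b\otimes a$, we can write
$$h=L_Y\eta+\big(c_1(e\otimes e+e_*\otimes e_*)+c_2\,e\odot e_*\big)e^{p(x)} .$$
Since $p(e)=0$, the condition $\gamma'(e,e)=0$ gives $c_1=0$. The contributions of $Y$ and $\phi$ to $\omega'$ are exact forms, so they vanish on $e$. By (\ref{can}), $\omega'(e)=0$ gives $|\theta|c_2\la e_*,\N\ra=0$, so $c_2=0$. Now $\gamma'=0$ forces $Y^T=0$. The conditions $H'=k'=0$ say that $\Delta_\Sigma Y^\perp=0$, so $Y=0$. Lastly $\omega'=d\phi=0$ gives $\phi=0$.

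\emph{The index.} Let $\mathsf Cu=({\B^*}'u,\ \bar h(\mathbf n,\cdot)N\,d\sigma)$. By (\ref{green}) and integration by parts,
\begin{equation}\label{green2}
\int_V\la\mathcal Lh_1,h_2\ra-\la\mathcal Lh_2,h_1\ra=\la\mathsf Cu_1,\mathsf Bu_2\ra-\la\mathsf Cu_2,\mathsf Bu_1\ra .
\end{equation}
We claim that all components of $(\mathsf Bu,\mathsf Cu)$ other than $k'$ can be prescribed arbitrarily. Indeed, $(h|_\Sigma,\phi)$ corresponds bijectively to $(\gamma',N',(X^T)',(X^\perp)',\bar h(\mathbf n,\cdot))$. Once these are fixed, $\nabla_{\mathbf n}h$ corresponds bijectively to $(\mathbf A',\beta h)$. By (\ref{can}), $\mathbf A'$ corresponds bijectively to $(H',\omega',P')$.

The cokernel consists of the smooth pairs $(w,\lambda)$, with $w\in C^{l,\alpha}_{-q}$, such that $\int_V\la\mathcal Lh,w\ra+\la\lambda,\mathsf Bu\ra=0$ for all $u$. By (\ref{green2}), each $\tilde w=(w,\psi)$ in the kernel gives such a pair $(w,\mathsf C\tilde w)$, and this map is injective. Conversely, if $(w,\lambda)$ is in the cokernel, then $\mathcal Lw=0$. For any $\psi$ and all $u$,
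$$\la\mathsf Cu,\mathsf B\tilde w\ra+\la\lambda-\mathsf C\tilde w,\mathsf Bu\ra=0 .$$
Since $N>0$, we can choose $\psi$ so that the coefficient of $k'$ vanishes. The claim then gives $\mathsf B\tilde w=0$ and $\lambda=\mathsf C\tilde w$. So the kernel and cokernel are isomorphic.
\end{proof}

\subsection{The gauge}
The Dirichlet problem for $\nabla^*\nabla$ on vector fields in $C^{l+1,\alpha}_{-q}$ is formally self-adjoint and has index zero. Let $Y_i$ be a basis of its kernel. The tensors $L_{Y_i}\g$ are independent, because a Killing field vanishing on $\partial V$ is zero. Choose smooth $\tau_i,W_i$, compactly supported in the interior, with $\int_V\la\tau_i,L_{Y_j}\g\ra=\int_V\la W_i,Y_j\ra=\delta_{ij}$. Put
$$\tilde\beta h=\beta h+\sum_i\Big(\int_V\la h,\tau_i\ra\Big)W_i .$$
If $\tilde\beta L_Y\g=0$ with $Y$ decaying and zero on $\Sigma$, pairing with $Y_j$ gives $\int_V\la L_Y\g,\tau_j\ra=0$. Then $\nabla^*\nabla Y=0$, and so $Y=0$. Thus the Dirichlet problem for $Y\mapsto\tilde\beta L_Y\g$ is uniquely solvable, and that for its formal adjoint $-2\dv\tilde\beta^*$ has no decaying kernel.

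On the larger space $\mathfrak d$, the operator is onto $C^{l-1,\alpha}_{-1-q}$ with finite dimensional kernel. Let $Z_a$ be a basis of this kernel. Choose smooth $\sigma_a$, compactly supported in the interior, with $\int_V\la\sigma_a,L_{Z_b}\g\ra=\delta_{ab}$. Put $\ell(h)=(\int_V\la h,\sigma_a\ra)_a$. Then
\begin{equation}\label{iso}
Y\mapsto(\tilde\beta L_Y\g,\ \ell(L_Y\g))\quad\text{is an isomorphism on }\mathfrak d .
\end{equation}
For a metric $\hat\g=\g+h$ near $\g$ and constants $c=(c_a)$, define
$$\mathcal F(\hat\g,\phi,c)=\Big(G(\hat\g)+\tilde\beta^*\tilde\beta h+\sum c_a\sigma_a,\ \ \tilde\beta h|_\Sigma,\ \ \ell(h)\Big).$$

\begin{lemma}\label{bian}
Near $(\g,0,0)$, the equation $\mathcal F=0$ is equivalent to $G(\hat\g)=0$, $\tilde\beta h=0$, $\ell(h)=0$, $c=0$. The same holds for the linearized equations at $(\g,0,0)$.
\end{lemma}
\begin{proof}
The tensor $E=G(\hat\g)$ satisfies
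\begin{equation}\label{two}
\dv_{\hat\g}E=0,\qquad\int_V\la E,L_{Z_a}\hat\g\ra_{\hat\g}=0 .
\end{equation}
To see the second identity, write the integral as twice the limit of the flux of $E(Z_a,\cdot)$ through $S_r$. Up to $O(r^{1-2q})$, this is the flux of $G'_\eta(\hat\g-\eta)(Z,\cdot)$ for a rotation field $Z$. That flux is zero, since the field is divergence free for any extension of $\hat\g-\eta$ to the ball.

Now put $E=\tilde\beta^*W+\sum c_a\sigma_a$, where $W\in C^{l-1,\alpha}_{-1-q}$ vanishes on $\Sigma$. The left sides of (\ref{two}) define a linear operator on $(W,c)$ which depends continuously on $\hat\g$. At $\hat\g=\g$ the integrals equal $c_a$, and $\dv\tilde\beta^*$ is injective with closed range. So the operator is bounded below for $\hat\g$ near $\g$. If $\mathcal F=0$, it annihilates $(\tilde\beta h,c)$, which is therefore zero. For the linear statement, differentiate (\ref{two}).
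\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The operator $(D\mathcal F,\B')$ is obtained from that of Proposition \ref{ind} by a finite rank perturbation, and by adding equally many scalar unknowns and equations. So it has index zero. By Lemma \ref{bian} and (\ref{iso}), its kernel is isomorphic to $\mathcal K$. Let $d=\dim\mathcal K$. In the exact sequence
$$0\to\coker(\B'|_{\ker D\mathcal F})\to\coker(D\mathcal F,\B')\to\coker D\mathcal F\to0,$$
the middle term has dimension $d$. The first has dimension at least $d$, by (\ref{green}) and Lemma \ref{uc}. Hence $D\mathcal F$ is onto. It has a bounded right inverse because $(D\mathcal F,\B')$ is Fredholm. So $\mathcal C=\mathcal F^{-1}(0)$ is locally a smooth Banach manifold, and $\Pi=\B|_{\mathcal C}$ is Fredholm of index zero. At the base point,
\begin{equation}\label{range}
\ker D\Pi\cong\mathcal K,\qquad\operatorname{ran}D\Pi=\{b:\la{\B^*}'u,b\ra=0\text{ for all }u\in\mathcal K\}.
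\end{equation}

It remains to show that each $(\hat\g,\phi)\in\mathcal E$ near $(\g,0)$ is carried into $\mathcal C$ by a unique $\Phi^{-1}\in\mathcal D$ near the identity. Pull back the two gauge conditions for $(\Phi^{-1})^*\hat\g$ by $\Phi$. They become the gauge conditions for $\hat\g$ relative to $\Phi^*\g,\Phi^*\tau_i,\Phi^*W_i,\Phi^*\sigma_a$. Only smooth tensors are now composed with $\Phi$, so these equations are smooth in $(\hat\g,\Phi)$. Their derivative in $\Phi$ is the negative of (\ref{iso}). The implicit function theorem gives $\Phi$, and $\|(\Phi^{-1})^*\hat\g-\g\|\le C\|\hat\g-\g\|$.

Thus $\mathcal C$ parametrizes $\mathbb E$ locally. If $d=0$, the inverse function theorem gives the remaining assertions.
\end{proof}

\section{Moving the boundary}

\subsection{Reduction to a symmetric matrix}
Let $\Sigma_p$ be a smooth family of spheres, with $p$ near $p_0$. Identify their exteriors with a fixed $V$ by diffeomorphisms which are smooth in $p$, commute with time translation, and equal the identity near infinity. The constructions of \S3 persist for $p$ near $p_0$, with the same $\tau_i,W_i,\sigma_a$.

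Let $u_1,\dots,u_d$ be a basis of $\mathcal K$ at $p_0$. By Lemma \ref{uc} there are smooth $b_j\in\mathbf B$ with $\la{\B^*}'u_i,b_j\ra=\delta_{ij}$. Given $v\in\R^d$, consider the problem for $(u,c,w)$:
$$D\mathcal F_p(u,c)=0,\qquad\B_p'u=\sum w_jb_j,\qquad\la{\B_p^*}'u,b_i\ra=v_i .$$
It has index zero. At $p_0$, (\ref{green}) forces $w=0$, so the homogeneous problem has only the zero solution. Hence for $p$ near $p_0$ there is a unique solution $u(p,v)$, $w=\mathsf S(p)v$. By elliptic regularity it is smooth in all variables. The matrix $\mathsf S(p)$ is symmetric by (\ref{green}), and
$$\dim\ker\mathsf S(p)=\nul(\Sigma_p),\qquad\mathsf S(p_0)=0 .$$

\subsection{The variation formula}
Let $\Sigma_s\subset\{t=0\}$ be an expanding family with exteriors $M_s$. We identify the spheres by the flow of $\zeta\nu$, where $\zeta>0$. A dot denotes $\partial_s$.

Adding to $u(s,v)$ a compactly supported gauge term, smooth in $s$ and linear in $v$, we arrange that
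\begin{equation}\label{norm}
\phi=0,\qquad g'(\nu,\cdot)=0,\qquad K'(\nu,\nu)=0\qquad\text{on }\Sigma_s .
\end{equation}
To do so, choose in turn $\nu(f)$, $\nabla_\nu\vec Y$ and $\nabla^2f(\nu,\nu)$. We now regard $u(s,v)$ as a tensor on $\R\times M_s$, without pulling it back.

\begin{lemma}\label{had}
With $A',B'$ computed from $u(s,v)$,
$$\la\dot{\mathsf S}v,v\ra=2\int_{\Sigma_s}\zeta\Big(N(|A'|^2+|B'|^2)+2X^\perp\la A',B'\ra\Big)d\sigma+O(|v||\mathsf Sv|).$$
\end{lemma}
\begin{proof}
For vacuum initial data we have (cf. \S7.3), with $K_{\nu\nu}=K(\nu,\nu)$,
\begin{equation}\label{evol}
\begin{split}
\dot\gamma&=2\zeta A,\\
\dot H&=-\Delta\zeta-\tfrac12\zeta(|A|^2+|B|^2+2|\omega|^2+H^2-k^2-R_\gamma)+\zeta K_{\nu\nu}k,\\
\dot k&=\zeta(\dv\omega-\la A,B\ra)+2\omega(\nabla\zeta)+\zeta K_{\nu\nu}H,\\
\dot\omega&=-\dv(\zeta B)-\zeta H\omega+\zeta\,dk+d(\zeta K_{\nu\nu}).
\end{split}
\end{equation}
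By (\ref{norm}), the flow stays normal to $\Sigma_s$ to first order, and $\zeta'=K_{\nu\nu}'=0$. Write $\equiv$ for equality modulo terms which are linear in $\B'u$ and its tangential derivatives. Linearizing (\ref{evol}) gives
\begin{equation}\label{bdot}
\dot\B'u\equiv\big(2\zeta A',\ -\zeta(\la A,A'\ra+\la B,B'\ra),\ -\zeta(\la A,B'\ra+\la B,A'\ra),\ -\dv(\zeta B')\big).
\end{equation}
Also $\tr A'\equiv0$ and $P'\equiv NA'+X^\perp B'+N'A+(X^\perp)'B-\kappa'\gamma$. Pair (\ref{bdot}) with ${\B^*}'u$ and integrate the last term by parts. The terms containing $\la A,A'\ra$ and $\la B,A'\ra$ cancel, which leaves
$$\la{\B^*}'u,\dot\B'u\ra\equiv2\int\zeta\Big(N|A'|^2+X^\perp\la A',B'\ra-\big\la B',N'B+(X^\perp)'A+\tfrac12L_{(X^T)'}\gamma\big\ra\Big)d\sigma .$$
By the linearization of (\ref{kill}), the last tensor is $\equiv-NB'-X^\perp A'$. This gives the integral in the statement.

Finally, differentiating $\B'_su=\sum(\mathsf Sv)_jb_j$ gives
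\begin{equation}\label{diff}
\sum(\dot{\mathsf S}v)_jb_j=\B'\dot u+\dot\B'u .
\end{equation}
Pair this with ${\B^*}'u$. Since $\dot u$ solves the linearized equations, (\ref{green}) gives $\la{\B^*}'u,\B'\dot u\ra=\la{\B^*}'\dot u,\B'u\ra$. This and all the discarded terms are $O(|v||\mathsf Sv|)$.
\end{proof}

Since $\xi$ is timelike, $N>|X^\perp|$. So the integrand is positive definite in $(A',B')$.

\begin{proposition}\label{nointerval}
If $\g$ is not flat, then $\Sigma_s$ cannot be degenerate for all $s$ in an interval.
\end{proposition}
\begin{proof}
Suppose it is. Center the reduction at an interior point $s_0$ where the nullity is minimal. Then $\mathsf S=0$ near $s_0$. By Lemma \ref{had}, $A'=B'=0$ for all $u(s,v)$. Together with (\ref{norm}) and $\B'u=0$, this says that
\begin{equation}\label{zero}
(g',K')=0\quad\text{at the points of }\Sigma_s .
\end{equation}
By (\ref{bdot}) and (\ref{diff}), $\B'\dot u=0$. So $\dot u(s,v)$ equals $u(s,C(s)v)$ plus a gauge term, for a smooth matrix $C(s)$. Solve $\dot v=-Cv$ with $v(s_0)\ne0$, and let $h(s)$ be the tensor of $u(s,v(s))$. Then
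$$\dot h(s)=L_{Y(s)}\g,\qquad Y(s)=f(s)\xi+\vec Y(s).$$
Here $Y(s)$ is smooth in $s$ by (\ref{iso}) and vanishes on $\Sigma_s$. Also $df(s)=0$ on $\Sigma_s$, because $\phi=0$ throughout.

Let $U$ be the shell swept out by $\Sigma_s$ for $s_0<s<s_1$, and let $s(x)$ be the parameter of the sphere through $x\in U$. Put
$$\hat Y(x)=\int_{s_0}^{s(x)}Y(s)(x)\,ds .$$
By the vanishing just noted, first derivatives of $\hat Y$ and second derivatives of its time component pass under the integral sign. These are the only derivatives which enter the variation of $(g,K)$. So at $x$, the tensor $\hat h=h(s_0)+L_{\hat Y}\g$ induces the same $(g',K')$ as $h(s(x))$. By (\ref{zero}), $\hat h$ has zero linearized Cauchy data on $U$.

It follows that $\hat h=L_{\hat W}\g$ near $U$, for a time-dependent $\hat W$ vanishing on $U$. Indeed, choose $\nabla_\N\hat W$ so that this holds on $U$, and solve the wave equation $\nabla^*\nabla\hat W=\beta\hat h$. The difference then solves a homogeneous wave equation with zero Cauchy data.

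By Lemma \ref{cont}, $W=\hat W-\hat Y$ extends to a solution of $L_W\g=h(s_0)$ on $\R\times M_{s_0}$. It is smooth up to the boundary by (\ref{prol}). On $U$ we have $W=-\hat Y$, so $W$ vanishes on $\Sigma_{s_0}$, and its time component has zero derivative along $M_{s_0}$ there. As $\g$ is not flat, Lemma \ref{asym} gives $W\in\mathfrak d$, and then $\phi_W=0$. So $u(s_0,v(s_0))=u_W$, which contradicts $v(s_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(1)]
The ordered eigenvalues $\lambda_i(s)$ of $\mathsf S(s)$ are Lipschitz. For almost every $s$, $\dot\lambda_i=\la\dot{\mathsf S}v,v\ra$ for some unit eigenvector $v$ of $\lambda_i$. So Lemma \ref{had} gives $\dot\lambda_i\ge-C|\lambda_i|$. By Gronwall's inequality, each of the conditions $\lambda_i\ge0$ and $\lambda_i>0$ persists as $s$ increases. The zero set of $\lambda_i$ is thus an interval, and by Proposition \ref{nointerval} it has at most one point. The eigenvalue is negative before that point and positive after it. So the degenerate parameters are isolated, and the sum is finite.

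Let $\Sigma_{s,\tau}$ be a deformation. Near a degenerate point $(s_0,\tau_0)$ of nullity $d$, form the $d\times d$ matrix $\mathsf S(s,\tau)$. For small $\delta$ we have $\mathsf S(s_0-\delta,\tau)<0<\mathsf S(s_0+\delta,\tau)$ when $\tau=\tau_0$, and hence for $\tau$ near $\tau_0$. For such $\tau$ each eigenvalue vanishes exactly once in $(s_0-\delta,s_0+\delta)$, so this interval contributes $d$ to the sum. Nondegeneracy is an open condition, so the sum is locally constant in $\tau$.
\end{proof}

\section{Local existence near the Minkowski spacetime}

\subsection{The flat extensions}
After changing the graph far from $\Omega$, we may assume that $\Omega$ lies in a spacelike graph $\mathcal M_0=\{t=f_0\}$ with $f_0\in C^\infty_c(\R^3)$. Let $e_0,\dots,e_3$ be the standard basis. For $T\in\mathbb H$, let $\Lambda_{T,\tau}$, $0\le\tau\le1$, be the boosts along the geodesic from $e_0$ to $T$. Let $\rho(r)$ vanish on a large ball and equal $1$ near infinity, with $r|\rho'|$ small. Define $\g_T$ as the pull-back of $\eta$ by
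$$(t,x)\mapsto\Lambda_{T,\rho(|x|)}(f_0(x),x)+tT .$$
One $\rho$ serves for all $T$ in a compact set, and different choices give equivalent metrics. The image $\mathcal M=\Omega\cup M$ of $\{t=0\}$ is spacelike, and it agrees with $\mathcal M_0$ on as large a ball as we wish.

Since $\kappa=0$, the conjugate data $\B_T^*$ of $\g_T$ is the restriction to $\mathbb H$ of an injective linear function of $T\in\R^{1,3}$. Define the surjection $\p:\mathbf B\to\R^{1,3}$ by
\begin{equation}\label{p}
16\pi\la\p(b),T\ra=\la\B_T^*,b\ra .
\end{equation}
For a variation of the data on $\Omega$, (\ref{ham}) holds on $\Omega$ with the opposite sign of the boundary term. This gives
\begin{equation}\label{pmu}
8\pi\,\p(\B')=\int_\Omega(\mu'\N-J'^\sharp)\,dv .
\end{equation}

\subsection{Witten's identity to second order}
We use two-component spinors. The current $\ell_\psi$ of a spinor $\psi$ is the future null vector with $-\la\ell_\psi,\N\ra=|\psi|^2$. Initial data determine the connection $\nabla$ on spinors and the Witten operator $D$, and $\nabla$ has the curvature given by the Gauss and Codazzi equations. If $\psi$ tends to a constant $\psi_\infty$ and $\nabla\psi\in L^2$, Witten's identity ([W], [PT], [BaC]) is
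\begin{equation}\label{wit}
\int\Big(|\nabla\psi|^2-|D\psi|^2+\tfrac12G(\N,\ell_\psi)\Big)dv=-4\pi\la P_{ADM},\ell_{\psi_\infty}\ra .
\end{equation}
The boundary term on a surface depends only on the Bartnik data and the restriction of $\psi$. So (\ref{wit}) holds for data glued along $\Sigma$ with equal Bartnik data.

In $\R^{1,3}$ we use a parallel spin frame. Define a Hermitian matrix of 1-forms $\Theta$ by $\psi^\dagger\Theta\psi=-\ell_\psi^\flat$. With $y^\pm=t\pm x^3$ and a suitable complex coordinate $z$ on the $(x^1,x^2)$-plane,
$$\Theta=\begin{pmatrix}dy^-&d\bar z\\dz&dy^+\end{pmatrix}.$$

\begin{lemma}\label{second}
Let $(g_\e,K_\e)$ be smooth curves of data on $\Omega$ and on $M$, starting at the data of $\mathcal M$. Assume that the curve on $M$ comes from a curve in $\mathcal E$ through $\g_T$, that $(\mu_\e,J_\e)=O(\e^2)$ on $\Omega$, and that the difference $\Delta_\e=\B^M_\e-\B^\Omega_\e$ of the Bartnik data is $O(\e^2)$. Write $\nabla^\e=d+\e\Gamma+O(\e^2)$. Then
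\begin{equation}\label{constr}
\Theta\wedge d\Gamma=0\quad\text{weakly on }\mathcal M .
\end{equation}
If $\psi_1,\psi_2$ are constant spinors with $\ell_{\psi_1}+\ell_{\psi_2}=T$, there are $\chi_1,\chi_2\in H^1_{loc}(\mathcal M)$ with
\begin{equation}\label{exp}
\begin{split}
m_\e+\frac{\la\B_T^*,\Delta_\e\ra}{16\pi}={}&\frac1{8\pi}\int_\Omega(N\mu_\e+J_\e(X))\,dv\\
&+\frac{\e^2}{4\pi}\sum_{a=1}^2\|d\chi_a+\Gamma\psi_a\|^2_{L^2(\mathcal M)}+O(\e^3).
\end{split}
\end{equation}
Here $T=N\N+X$ along $\mathcal M$.
\end{lemma}
\begin{proof}
Change the data on $M$ near $\Sigma$ by $O(\e^2)$ so that the Bartnik data match exactly. This affects neither $m_\e$ nor the first variation. By (\ref{ham}), it produces constraint terms on $M$ with
$$2\int_M(N\mu_\e+J_\e(X))\,dv=-\la\B_T^*,\Delta_\e\ra+O(\e^3).$$
Identify the spinor bundles for different $\e$ by isometries of the tangent bundles of $\Omega$ and $M$ which preserve $\nu$ and agree on $T\Sigma$. Then $\Gamma$ takes values in $\mathfrak{sl}_2(\mathbb C)$ and is $O(r^{-1-q})$. On each side of $\Sigma$ it is $C^1$, and $d\Gamma$ is the linearized curvature.

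At $\e=0$, $D$ is an isomorphism from the completion of $C_c^\infty$ in the norm $\|\nabla\cdot\|_{L^2}$ onto $L^2$ [PT]. So we can choose $\chi_a$ with $D^\e(\psi_a+\e\chi_a)=O(\e^2)$ in $L^2$. Inserting these two spinors in (\ref{wit}) and adding gives (\ref{exp}).

Next, polarize (\ref{wit}) with a compactly supported spinor $\varphi$ and a constant spinor $\psi$, and take the terms of order $\e$. The relation $\sigma_i\sigma_j=\delta_{ij}+i\varepsilon_{ijk}\sigma_k$ for the Pauli matrices shows that the resulting integrand is $\pm i\,d\varphi^\dagger\wedge\Theta\wedge\Gamma\psi$. Its integral is zero, which is (\ref{constr}).
\end{proof}

\begin{proposition}\label{three}
At $\g_T$, the space $\mathcal K$ has dimension three, and ${\B^*}'\mathcal K=\{\B^*_{T'}:T'\perp T\}$.
\end{proposition}
\begin{proof}
Differentiating $\g_T$ in the direction $T'$ gives an element of $\mathcal K$ with ${\B^*}'=\B_{T'}^*$. So it suffices to prove $\dim\mathcal K\le3$.

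Let $u\in\mathcal K$. Take a curve in $\mathcal C$ tangent to $u$, and make $\phi=0$ along it. Its data satisfies $\dot\B_\e=O(\e)$. Apply Lemma \ref{second} with the constant flat data on $\Omega$. By (\ref{law}), the left side of (\ref{exp}) has derivative
$$-\tfrac1{16\pi}\la\B_\e^*-\B_T^*,\dot\B_\e\ra=O(\e^2).$$
So it is $O(\e^3)$, and $\Gamma\psi_a=-d\chi_a$. The spinors $\psi_a$ are independent, so $d\Gamma=0$ weakly on $\mathcal M$.

Thus the linearized curvature of $h$ vanishes on pairs of vectors tangent to $M$. Since $Ric'(h)=0$, it vanishes entirely. As $V$ is simply connected, $h=L_W\g_T$ for some time-dependent $W$. Moreover $\Gamma=0$ on $\Omega$, so the pull-back of $\Gamma$ to $\Sigma$ from the side of $M$ is zero. This gives $A'=B'=0$.

The deformation of the framed surface $\Sigma\subset\R^{1,3}$ given by $W$ and the frame variation therefore preserves $(\gamma,A,B,\omega)$. By the linearized fundamental theorem of submanifolds, it is a rigid motion. Subtracting a Killing field, we may assume that $W|_\Sigma=0$ and that $W$ accounts for the frame variation. The vector $z\in T^\perp$ of Lemma \ref{asym} then depends linearly on $u$, and $z=0$ implies $u=u_W$ with $W\in\mathfrak d$.
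\end{proof}

\subsection{Reduction to a function on $\mathbb H$}

\begin{proposition}\label{red}
There is a smooth function $F$ on a neighborhood of $\{\B_0\}\times\mathbb H$ in $\mathbf B\times\mathbb H$ with the following properties. For $\B$ near $\B_0$, the stationary vacuum extensions of $\B$ near $\g_T$ correspond, up to diffeomorphism, to the critical points of $F(\B,\cdot)$ near $T$. The critical value is the mass, and $D\Pi$ is onto at nondegenerate critical points. In $C^2_{loc}(\mathbb H)$,
\begin{equation}\label{F}
F(\B_0+b,T)=-\la\p(b),T\ra+O(\|b\|^2).
\end{equation}
\end{proposition}
\begin{proof}
Choose smooth $b_1,b_2,b_3\in\mathbf B$ with $\p(b_i)=e_i$, and put $v_i(x)=\frac1{16\pi}\la\B^*(x),b_i\ra$. Then $v(\g_T)=(T^1,T^2,T^3)$, which we use as coordinates on $\mathbb H$. On the manifold $\mathcal C$ at $\g_T$, consider the map of index zero
$$(x,w)\mapsto\Big(\Pi(x)-\sum w_ib_i,\ v(x)\Big),\qquad w\in\R^3 .$$
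By (\ref{range}) and Proposition \ref{three}, $\operatorname{ran}D\Pi=\{b:\p(b)\in\R T\}$. This is complementary to the span of the $b_i$. Also $Dv$ is injective on $\mathcal K$. So the map has a local inverse $x(\B,v)$, $w(\B,v)$.

Define $F=m(x)+v\cdot w$. The equations for $(x,w)$ are invariant under $\mathcal D$. By local uniqueness, the germs of $F$ along $\{\B_0\}\times\mathbb H$ obtained from different charts agree, so they define a single function. By (\ref{law}),
$$dF=-\tfrac1{16\pi}\la\B^*(x),d\B\ra+w\cdot dv .$$
So $w=\partial_vF$, and $x$ is an extension of $\B$ exactly at the critical points. In the coordinates $(\B,v)$ we have $\Pi=\B+\sum(\partial_{v_i}F)b_i$, which gives the assertion on $D\Pi$. When $\B=\B_0$ we have $x=\g_T$, $w=0$ and $F=0$. Taylor's formula now gives (\ref{F}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The kernel and range were found above. By (\ref{F}), $\e^{-1}F(\B_\e,\cdot)$ converges in $C^2_{loc}$ to $-\la\p,\cdot\ra$. If $\p$ is timelike, this function has exactly one critical point on $\mathbb H$. It lies on $\R\p$ and is nondegenerate. If $\p$ is nonzero and not timelike, there is no critical point. Both assertions follow from Proposition \ref{red}.
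\end{proof}

\begin{remark}\label{rem}
Let $\Omega$ be the unit ball in $\{t=0\}$. For $b=(0,0,0,dx^1)$, (\ref{p}) gives $\p(b)=-\frac13e_1$. So for small $\e>0$ the data $(g_{S^2},2,0,\e\,dx^1)$ has no stationary vacuum extension near the flat one. Also, the $\g_T$ are inequivalent extensions of $(g_{S^2},2,0,0)$. Thus both parts of [An, Theorem 1.2] fail as stated.

In the notation of that paper, $Y=\nabla(x^1/r^3)$ and $G=3x^1/r^3$ solve the homogeneous system (6.5)--(6.7). The integration by parts in its equation (6.8) uses the normal pointing out of $M$, while the value $H=2$ belongs to the opposite normal.
\end{remark}

\subsection{Regions satisfying the dominant energy condition}

\begin{proof}[Proof of Theorem \ref{t5}]
The energy condition gives $\mu'\ge|J'|$. By (\ref{pmu}), $\p$ is future causal or zero, and it is zero only if $\mu'$ and $J'$ vanish. If $\p\ne0$, Theorem \ref{t4} applies. So assume $\p=0$. Then, locally uniformly in $T$,
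$$F(\B_\e,T)=\e^2Q(T)+O(\e^3),\qquad w=O(\e^2),$$
for a smooth function $Q$. We will prove that
\begin{equation}\label{proper}
Q(T)\ge c\,e^s/s\qquad\text{for large }s=\operatorname{dist}(T,e_0),
\end{equation}
with $c>0$. Given this, $F(\B_\e,\cdot)$ has an interior minimum in a fixed large ball for all small $\e$, and Proposition \ref{red} gives the extensions.

Rotate the coordinates so that $T=\cosh s\,e_0+\sinh s\,e_3$. The constants below are uniform over the compact group of rotations. Put $R=e^s$, and choose $\mathcal M$ to agree with $\mathcal M_0$ on $\{|x|\le R^2\}$.

Apply Lemma \ref{second} to the exteriors $x(\B_\e,T)$. Here $\Delta_\e=\sum w_ib_i$, so the left side of (\ref{exp}) is exactly $F(\B_\e,T)$. The integral over $\Omega$ is nonnegative. We take $\psi_1=(R/2)^{1/2}(1,0)$ and $\psi_2=(2R)^{-1/2}(0,1)$, and write
$$\Gamma=\begin{pmatrix}\Gamma_0&\Gamma_+\\\Gamma_-&-\Gamma_0\end{pmatrix}.$$
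Then (\ref{exp}) bounds the two columns of $\Gamma$ in $L^2$, modulo exact forms. So for every smooth 1-form $a$ compactly supported in $\{|x|<R^2\}$,
\begin{equation}\label{cols}
\begin{split}
\Big|\int d\Gamma_0\wedge a\Big|+\Big|\int d\Gamma_-\wedge a\Big|&\le C(Q/R)^{1/2}\|da\|_{L^2},\\
\Big|\int d\Gamma_+\wedge a\Big|&\le C(QR)^{1/2}\|da\|_{L^2}.
\end{split}
\end{equation}
The second bound is too weak by itself. We improve it with the second column of (\ref{constr}), which reads
\begin{equation}\label{col2}
dy^-\wedge d\Gamma_+=d\bar z\wedge d\Gamma_0,\qquad dz\wedge d\Gamma_+=dy^+\wedge d\Gamma_0 .
\end{equation}

The family is curved to first order. So there is a 1-form $a$, compactly supported in the interior of $\Omega$, for which the matrix $\int d\Gamma\wedge a$ is nonzero. Its norm does not depend on $T$. Since $\mathcal M_0$ is uniformly spacelike, $(y^-,z)$ are global coordinates on it, uniformly equivalent to the Euclidean ones.

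Let $a_{\bar z}$ be the $d\bar z$ component of $a$, and let $\varphi$ be its convolution with $1/(\pi z)$ in the variable $z$. Then $\partial_{\bar z}\varphi=a_{\bar z}$. The function $\varphi$ is supported in a slab $|y^-|\le C$, and it and its derivatives are $O((1+|z|)^{-1})$. Let $\vartheta=\vartheta_0(|z|/R)$ be a cutoff equal to $1$ for $|z|\le R$ and $0$ for $|z|\ge2R$. Then
$$a=d(\vartheta\varphi)+f_1\,dy^-+f_2\,dz-f_3\,d\bar z,\qquad f_3=\varphi\,\partial_{\bar z}\vartheta,$$
where the $f_i$ are compactly supported and
$$\|df_1\|_{L^2}+\|df_2\|_{L^2}\le C\sqrt{\log R},\qquad\|df_3\|_{L^2}\le C/R .$$
By (\ref{col2}),
$$\int d\Gamma_+\wedge a=\int d\Gamma_0\wedge(f_1\,d\bar z+f_2\,dy^+)-\int d\Gamma_+\wedge f_3\,d\bar z .$$
Now (\ref{cols}) gives $|\int d\Gamma\wedge a|\le C(Q\log R/R)^{1/2}$, which is (\ref{proper}).
\end{proof}

The exceptional case does occur. The plane waves $\eta-\e|z|^2(dy^-)^2$ have $Ric=2\e(dy^-)^2$. They induce data on $\Omega$ which satisfy the energy condition and have $\p$ null and nonzero.

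\section{Spheres of arbitrary shape}

\begin{proposition}\label{sand}
Suppose that $\g$ is not flat and that $S_r$ is nondegenerate for all $r\ge r_0$. Then so is every sphere $\Sigma$ enclosing $S_{r_0}$ in a slice $\{t=f\}$ with $f\in C_c^\infty(\{r>r_0\})$.
\end{proposition}
\begin{proof}
Choose $r_1$ so that the shell $r_0\le r\le r_1$ contains the support of $f$ and the projection of $\Sigma$ in its interior. By Alexander's theorem, there is a diffeomorphism $\Psi_1$ of the shell which fixes $S_{r_0}$ pointwise and maps some $S_r$ onto this projection. The group of diffeomorphisms of $S^2\times[0,1]$ fixing $S^2\times\{0\}$ pointwise is connected ([Ce]; see also [Ha, Appendix]). So there is a smooth path $\Psi_\tau$ from the identity to $\Psi_1$.

The graphs $\{t=\tau f\}$ are spacelike, because a cone of timelike covectors is convex. Let $\Sigma_{s,\tau}$ be the graph of $\tau f$ over $\Psi_\tau(S_s)$, for $r_0\le s\le r_1$. These are expanding families with fixed nondegenerate ends. The total nullity is zero for $\tau=0$. By Theorem \ref{t2}(1) it is zero for $\tau=1$, and that family contains $\Sigma$.
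\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(2)]
By Proposition \ref{sand}, it suffices to show that $S_R$ is nondegenerate for large $R$. Rescale its exterior to the exterior of the unit sphere. The resulting metric is $O(R^{-q})$-close to $\eta$ and has mass $m/R$. By Proposition \ref{red}, it corresponds to a critical point of $F(\B_0+b,\cdot)$ near $e_0$, with $\|b\|=O(R^{-q})$.

A linear function $\lambda$ restricted to $\mathbb H$ has Hessian $\lambda g_{\mathbb H}$. So at this point (\ref{F}) gives
$$\operatorname{Hess}F=F\,g_{\mathbb H}+O(R^{-2q})=(m/R)\,g_{\mathbb H}+O(R^{-2q}),$$
which is nondegenerate for large $R$ since $2q>1$. Hence every $b\in\mathbf B$ is the boundary data of a linearized solution. This property is invariant under diffeomorphisms and scaling, so $\nul(S_R)=0$ by (\ref{range}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Here $N^2=1-2m/r$, $X=0$, $R_g=0$ and $\nabla^2N=N\,Ric_g$.

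Let $m>0$. By Proposition \ref{sand}, it suffices to treat $\Sigma=S_{r_0}$ for each $r_0>2m$. Take a smooth representative of an element of $\mathcal K$, with $\phi=0$. Under $t\mapsto-t$ it splits into an even part $(g',N')$ and an odd part $X'$, each of which lies in the kernel.

For the even part we use [AAEH, Theorem 2]. It states that every $C^{2,\alpha}_{-q}$ solution of the linearized static vacuum equations outside $S_{r_0}$ with $\gamma'=H'=0$ equals $(L_Yg,Y(N))$, where $Y$ vanishes on $S_{r_0}$ and is asymptotic to a rotation field up to $O(r^{1-q})$. So the even part is trivial.

For the odd part we adapt the kinetic energy argument of [PW]. We have $NK'=-\frac12L_{X'}g$, $\dv\pi'=0$, and $\pi'(\nu,\cdot)=0$ on $\Sigma$. Extend $K'$ by zero to the smooth manifold with boundary $\hat M=\{r\ge2m\}$. Then $\pi'$ remains weakly divergence free. Solve
$$\Delta a=-\tr K',\qquad a|_{r=2m}=0,\qquad a=O(r^{1-q}),$$
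with $a\in W^{2,4}_{loc}\subset C^1$. Put $K_a=\nabla^2a-a\,Ric_g$ and $Z=N\nabla a-a\nabla N$. Then $K_a-(\tr K_a)g$ is divergence free and $NK_a=\frac12L_Zg$. The field $Z$ is $O(r^{-q})$ and vanishes at $r=2m$.

Consider the symmetric form $\mathfrak q(K_1,K_2)=\int_{\hat M}N(\la K_1,K_2\ra-\tr K_1\tr K_2)\,dv$. Integration by parts gives $\mathfrak q(K',K')=\mathfrak q(K_a,K')=\mathfrak q(K_a,K_a)=0$. Since $K'+K_a$ is trace-free, it follows that $K'+K_a=0$.

On $\hat M\setminus M$, the field $Z$ is therefore Killing. It vanishes at $r=2m$, so it is zero, and $a=cN$ there for a constant $c$. On $M$, the field $X'-Z$ is a decaying Killing field, so it is zero. Thus $X'=N^2\nabla f$, where $f=a/N-c$ satisfies $f=df=0$ on $\Sigma$. This says that the odd part is $-u_{f\xi}$ with $f\xi\in\mathfrak d$. Hence $\mathcal K=0$.

Now let $m<0$. Let $f$ have compact support and agree near $S_r$ with a spherical harmonic of degree $j\ge2$, independent of the radius. The tensor $h=L_{f\xi}\g$ has $g'=0$, $X'=-N^2\nabla f$ and $K'=N\nabla^2f+dN\odot df$. So $u=(h,\phi)$ satisfies $\gamma'=H'=0$ and
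$$k'=-\frac{j(j+1)N}{r^2}f+\frac{2N}r\phi,\qquad\omega'=\frac{3m-r}{r^2}\,df+d\phi .$$
Choose $\phi=j(j+1)f/(2r)$. Then $k'=0$ and $\omega'=\frac1{2r}(j^2+j-2+6m/r)\,df$, which vanishes at the stated radius. Since $(X^T)'=-N^2\nabla f$, these elements span a subspace of $\mathcal K$ of dimension $2j+1$.
\end{proof}

\section{Appendix}

\subsection{Weighted spaces}
The space $C^{j,\alpha}_\delta$ consists of the tensors whose derivatives of order $i\le j$ are $O(r^{\delta-i})$, with the corresponding weighted H\"older bound. We use the following standard facts ([ADN], [LM], [B3]).

Consider a second order system on $M$ which is asymptotic to the flat Laplacian, with boundary operators of order at most one satisfying the complementing condition. It is Fredholm on $C^{j,\alpha}_\delta$ for $\delta\notin\mathbb Z$, and its cokernel does not grow as $\delta$ increases. For $-1<\delta<0$, the kernel and cokernel are independent of $j$ and $\delta$. They are represented by smooth fields whose interior parts lie in every such space.

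\subsection{Proof of Lemma 2.1}
Let $I=2\int_M(N\mu+J(X))\,dv$. For a stationary metric the integrand is $2G(\N,\xi)$, so $I$ differs from the Einstein--Hilbert action by the Komar boundary term. At the data of a stationary metric with $\phi=0$, vary $g$, $\pi\,dv$, $N$ and $X$ independently and with compact support. The interior coefficient of the variation of $\pi\,dv$ is $-(2NK+L_Xg)=0$. So the interior term of $I'$ is $-\int_V\la G,h\ra$, where $h$ is determined by $(g',N',X')$.

Boundary terms arise in two places. Write $\varpi$ for the tangential part of $g'(\nu,\cdot)$. The formula
$$2H'=(d\tr g'-\dv g')(\nu)-\dv_\Sigma\varpi-\la A,\gamma'\ra$$
shows that $\int NR_g$ contributes
$$\int_\Sigma2NH'+\la NA-\nu(N)\gamma,\gamma'\ra .$$
Next,
$$2\int_MJ(X)=-\int_M\la\pi,L_Xg\ra+2\int_\Sigma\big(kX^\perp-\omega(X^T)\big).$$
The first integral on the right contributes $\int_\Sigma X^\perp\la\pi,g'\ra$, where
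$$\la\pi,g'\ra=-k\,g'(\nu,\nu)+2\la\omega,\varpi\ra+\la B-(k+K_{\nu\nu})\gamma,\gamma'\ra .$$
In the second, for fixed $X$, we have $(X^\perp)'=\frac12g'(\nu,\nu)X^\perp$ and $(X^T)'=X^\perp\varpi^\sharp$. Together they give
$$\int_\Sigma2X^\perp k'-2\omega'(X^T)+\la X^\perp B-K(\nu,X)\gamma,\gamma'\ra .$$
Since $\kappa=\nu(N)+K(\nu,X)$, we obtain
\begin{equation}\label{first}
I'=-\int_V\la G,h\ra+\la\B^*,\B'\ra .
\end{equation}
The last pairing is invariant under a fixed boost. A variation $\phi'$ adds $2\int_\Sigma\phi'(Nk+X^\perp H+\dv X^T)$ to it, which is zero by (\ref{kill}). So (\ref{first}) holds for all $\phi$.

At a vacuum metric, (\ref{first}) is (\ref{ham}). The symmetry of second derivatives of $I$ gives (\ref{green}) for compactly supported variations. The general case follows by cutting off, because $2q>1$. For variations in $C^{l,\alpha}_{-q}$, (\ref{first}) acquires the term $\lim\int_{S_r}(\dv g'-d\tr g')(\nu)=16\pi m'$, while the other terms at infinity are $O(r^{1-2q})$. Since $I=0$ on $\mathcal E$, this gives (\ref{law}).

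\subsection{The evolution equations (\ref{evol})}
The first equation is the definition of $A$. The second follows from $\dot H=-\Delta\zeta-\zeta(|A|^2+Ric_g(\nu,\nu))$, the Gauss equation
$$2Ric_g(\nu,\nu)=R_g-R_\gamma+H^2-|A|^2,$$
and the constraint $R_g=|B|^2+2|\omega|^2-k^2-2kK_{\nu\nu}$.

For the third, differentiate $k=\tr K-K_{\nu\nu}$, using $\nabla_{\zeta\nu}\nu=-\nabla\zeta$. The constraint $J(\nu)=0$ gives
$$\nu(\tr K)-(\nabla_\nu K)(\nu,\nu)=\dv\omega+HK_{\nu\nu}-\la A,B\ra .$$

For the fourth, let $W$ be tangent to the spheres and commute with $\zeta\nu$. The divergence theorem and $J=0$ give
$$\int(\dot\omega+\zeta H\omega)(W)=\int\zeta\la\pi,\nabla W\ra=\int\zeta\la B-(k+K_{\nu\nu})\gamma,\nabla^\Sigma W\ra-k\,W(\zeta).$$
Integrating by parts gives the equation for $\dot\omega$.

\end{document}
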